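# A short proof of the Lazar–Xue theorems for generalized SQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar and Xue proved global existence of weak solutions, instantaneous smoothing in the logarithmically supercritical case, and eventual regularity for a class of generalized surface quasi-geostrophic (SQG) equations. We give a short, self-contained proof of all three statements under weaker hypotheses. Existence follows from the compactness of one operator. Regularity follows from one elementary estimate at a maximum point, applied in turn to the solution, to its increments and to its derivatives.

## 1. Introduction

Let $0<\beta\le1$, $\nu\ge0$ and $\Lambda=(-\Delta)^{1/2}$. On $\mathbb R^2$ we consider
$$
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\beta\theta=0,\qquad u=U\theta:=\nabla^\perp\Lambda^{\beta-2}m(\Lambda)\theta,\qquad \theta(0)=\theta_0, \tag{1}
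$$
and its viscous approximation
$$
\partial_t\theta^\varepsilon+U\theta^\varepsilon\cdot\nabla\theta^\varepsilon+\nu\Lambda^\beta\theta^\varepsilon=\varepsilon\Delta\theta^\varepsilon,\qquad\theta^\varepsilon(0)=J_\varepsilon\theta_0. \tag{2}
$$
Here $0<\varepsilon\le1$ and $J_\varepsilon$ is a standard mollifier. We assume throughout:

**(H)** The function $m:(0,\infty)\to(0,\infty)$ is nondecreasing and $C^4$. There are $b>0$, $\alpha\in(0,1)$ and $r_0\ge0$ such that
$$
|r^jm^{(j)}(r)|\le b\,m(r)\quad(r>0,\ 1\le j\le4),\qquad\quad rm'(r)\le\alpha\,m(r)\quad(r>r_0).
$$

Put $\bar m(r)=m(\max\{r,r_0\})$. Then $\bar m\ge m$, the function $\bar m$ is nondecreasing, and $r^{-\alpha}\bar m(r)$ is nonincreasing on $(0,\infty)$.

### Known results

Assumptions (A1)–(A3) of Lazar and Xue [LX] imply (H), and their (A5) is the case $r_0=0$. They also assume that $\theta_0\in L^1\cap L^2$ and, in (A4), that $m$ is comparable to a power on $(0,1]$. Their Theorems 2.1 and 2.2 state the following.

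* **(I)** For $\nu=0$ there is a global weak solution, bounded in $L^1\cap L^2$.
* **(II)** If $\nu=1$ and $m(r)$ grows at most like $\log r$, the vanishing viscosity solution is smooth for $t>0$.
* **(III)** If $\nu=1$ and $r_0=0$, then for each $t_0>0$ this solution is smooth for $t\ge t_0+T_*$. With the constants in (A2) and (A4) fixed, $T_*$ depends only on $t_0,\|\theta_0\|_2,\alpha,\beta$. If $\beta<1$, then $T_*\to0$ as $\alpha\to0$.

These extend earlier work on weak solutions [Re, CCCGW], on critical SQG [KNV, CaV], on eventual regularity [Si, Da, Ki], and on slightly supercritical equations [DKV, XZ, DKSV, MX].

Shorter arguments are known for related special cases. Coti Zelati and Vicol [CZV] prove eventual regularity for periodic SQG. Choi [Ch] proves global regularity for $\beta=1$ and Schwartz data, allowing powers of $\log r$ strictly less than one. Caselli [Ca] gives a particularly short proof for critical periodic SQG with smooth data. For existence, Kumar [Ku] treats rougher data in the dissipative power-law case, with a splitting in space and frequency like that of [LX]. I know of no proof of (I)–(III) in full generality other than the original one.

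### Results

Weak solutions are defined in Section 3.

**Theorem 1.** *Assume* (H) *and let $\theta_0\in L^2(\mathbb R^2)$.*

**(a)** *Let $\nu\ge0$. Problem* (2) *has a global smooth solution. Every sequence $\varepsilon\to0$ has a subsequence along which $\theta^\varepsilon(t)\rightharpoonup\theta(t)$ in $L^2$ for all $t\ge0$. Every such limit is a weak solution of* (1)*, and $\|\theta(t)\|_p\le\|\theta_0\|_p$ for $p=1,2$.*

**(b)** *Let $\nu=1$ and $\sigma\in(\alpha,1)$. There is $C_*=C_*(\beta,\sigma,b)$ with the following property. If $t_0,R>0$ and*
$$
\int_{1/R}^\infty\frac{dr}{r\,\bar m(r)}>C_*\,t_0^{-1/\beta}\|\theta_0\|_2, \tag{3}
$$
*then every such limit is $C^\infty$, with all derivatives bounded, on $[t_0+C_*R^\beta,\infty)\times\mathbb R^2$.*

Part (a) contains (I). By passing to a further subsequence, it also shows that the weak-$*$ limits constructed in [LX] are among our limits. Statements (II) and (III) are contained in the next corollary. From now on we exclude the trivial case $\theta_0=0$.

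**Corollary 2.** *Let $\nu=1$, and let $\theta$ be a limit as in Theorem 1.*

1. *If $\int_1^\infty\frac{dr}{r\,m(r)}=\infty$, then $\theta\in C^\infty([t_*,\infty)\times\mathbb R^2)$ for every $t_*>0$.*
2. *In general, let $t_0>0$, $\sigma=\max\{\frac34,\frac{1+\alpha}2\}$ and $Q=2C_*\bar m(1)\,t_0^{-1/\beta}\|\theta_0\|_2$. Then $\theta$ is smooth on $[t_0+T_*,\infty)\times\mathbb R^2$, where*
$$
T_*=C_*(\alpha Q)^{\beta/\alpha}\quad\text{if }\alpha Q\le1,\qquad T_*=C_*e^{\beta Q}\quad\text{otherwise}.
$$
*In particular, for every $\beta\in(0,1]$, we have $T_*\to0$ as $\alpha\to0$ with $b$ fixed and $\bar m(1)$ bounded.*

*Proof.* In the first case, (3) holds for all $t_0$ and $R$.

In the second case, use $\bar m(r)\le\bar m(1)\max\{1,r^\alpha\}$. The integral in (3) is at least $R^\alpha/(\alpha\bar m(1))$ if $R\le1$, and at least $(\log R)/\bar m(1)$ if $R\ge1$. Take $R=(\alpha Q)^{1/\alpha}$ or $R=e^Q$, respectively. For $\alpha\le\frac12$ we have $\sigma=\frac34$, so $C_*$ does not depend on $\alpha$. ∎

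In the setting of (III), $\bar m(1)=m(1)$ is bounded by the constant in (A4). So $T_*$ has the dependence asserted there.

### What is new

The main contribution is the proof, which compares with the original as follows.

| Step | In [LX] | Here |
|---|---|---|
| Global viscous solutions | A separate modulus of continuity argument | Duhamel's formula |
| Passage to the limit | Commutator and product estimates, three spatial cutoffs, seven terms | One compact operator |
| $L^2$ to $L^\infty$ | De Giorgi iteration, by reference | Lemma 3 applied to $\theta$ |
| $L^\infty$ to Hölder | Piecewise stationary and moving moduli, in two and five cases, with subcases on the sign of $\alpha+\beta-1$ | Lemma 3 applied to an increment, with one translated profile and no cases |
| Hölder to $C^\infty$ | Paradifferential calculus, by reference | Lemma 3 applied to a derivative |

Lemma 3 is linear. It takes the place of the quadratic dissipation estimates in [CZV, Ch] and of the extension identity in [Ca]. We invoke no existence or regularity theorem for SQG or for drift–diffusion equations.

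The statement also improves on [LX]:

* Neither (A4) nor $\theta_0\in L^1$ is needed.
* An integral condition replaces the logarithmic bound. It allows, for example, $m(r)\sim\log r\,\log\log r$.
* Eventual regularity holds without (A5), as anticipated in [LX, Remark 2].
* The limit $T_*\to0$ holds for $\beta=1$ as well.

### Sources of the ideas

The first-contact method is from [KNV]. Moving moduli, and the absorption of the nearby part of the velocity by the dissipation, are due to Kiselev [Ki]. Our translated profile is modelled on the regularized Hölder weight of [CZV]. The slope $1/(s\,m(1/s))$ is the one used in [LX], and an analogous integral condition on the dissipation appears in [DKSV].

Pointwise lower bounds for the dissipation go back to [CC, CV]. The two bounds of Lemma 3 are linear counterparts of the two key bounds in [Ca]. Symmetrization of the nonlinear term is classical [Re, CCCGW]. Compactness of the SQG commutator is used for another purpose in [CFMS].

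## 2. The basic estimates

Fix $\sigma\in(\alpha,1)$ and write $H^\infty=\bigcap_kH^k$. Except in (6), constants in this section depend only on $\beta,\sigma,b$ and the number of derivatives.

Choose a radial $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $N>0$, let $S_N$ be the multiplier with symbol $\chi(\xi/N)$ and kernel $\varphi_N$. Let $U_N=U(S_N-S_{N/2})$, with kernel $K_N$. Sums over $N$ always run over $2^{\mathbb Z}$. For $f\in H^\infty$ we have $\widehat{Uf}\in L^1$, so $Uf=\sum_NU_Nf$ uniformly.

The kernel $K_N$ is odd, $\int\varphi_N=1$, and for $j\ge0$
$$
|\nabla^j\varphi_N(z)|\le\frac{CN^{j+2}}{(1+N|z|)^4},\qquad
|\nabla^jK_N(z)|\le\frac{CN^{j+1+\beta}\,\bar m(N)}{(1+N|z|)^4}. \tag{4}
$$
The first bound is scaling. For the second, substitute $\xi=N\eta$ in the symbol of $U_N$. The result is supported in $\frac12\le|\eta|\le2$ and, by (H), has $C^4$ norm at most $CN^{\beta-1}\bar m(N)$. Now integrate by parts four times.

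Suppose that $|f(x)-f(y)|\le\omega(|x-y|)$, where $\omega$ is nondecreasing and $\omega(s)/s$ is nonincreasing. Then $\omega(|z|)\le(1+N|z|)\,\omega(1/N)$. Integrating $f(x-z)-f(x)$ against those kernels in (4) that have mean zero gives
$$
\begin{aligned}
\|\nabla^jS_Nf\|_\infty&\le CN^j\omega(1/N)&&(j\ge1),\\
\|\nabla^jU_Nf\|_\infty&\le CN^{j-1+\beta}\,\bar m(N)\,\omega(1/N)&&(j\ge0).
\end{aligned} \tag{5}
$$

In particular, for $N>1$ we have $\|U_Nf\|_\infty\le C\bar m(1)N^\alpha\min\{\|f\|_\infty,N^{-1}\|\nabla f\|_\infty\}$. The symbol of $US_1$ is compactly supported and $O(|\xi|^{\beta-1})$, so its kernel lies in $H^\infty$. Summing gives, for each $n\ge0$,
$$
\|Uf\|_\infty\le C\big(\|f\|_{H^{-n}}+\|f\|_\infty^{1-\alpha}\|\nabla f\|_\infty^\alpha\big), \tag{6}
$$
where $C$ also depends on $n,\alpha,m$.

The key lemma says that, at a maximum point, the dissipation controls all high frequencies.

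**Lemma 3.** *Let $g\in H^\infty$ attain its global maximum at $x$, and put $D=\Lambda^\beta g(x)$. Then for every $L>0$,*
$$
|g(x)-S_Lg(x)|\le CL^{-\beta}D,\qquad\quad\sum_{N>L}|U_Ng(x)|\le C\,\frac{\bar m(L)}{L}\,D.
$$

*Proof.* Put $w(z)=g(x)-g(x-z)\ge0$. Then
$$
D=c_\beta\int\frac{w(z)}{|z|^{2+\beta}}\,dz,\qquad g(x)-S_Lg(x)=\int\varphi_Lw,\qquad U_Ng(x)=-\int K_Nw.
$$
Use (4) and $(1+N|z|)^{-4}\le(N|z|)^{-2-\beta}$. This gives the first bound, and also $|U_Ng(x)|\le CN^{-1}\bar m(N)D$. Sum over $N>L$, using $\bar m(N)\le(N/L)^\sigma\bar m(L)$. ∎

## 3. Existence: proof of Theorem 1(a)

### 3.1. The viscous problem

In this subsection we drop the index $\varepsilon$. Constants may depend on $\varepsilon$, $m$ and the datum.

Let $X^k=H^k\cap C_0^k$, where $C_0^k$ consists of the $C^k$ functions whose derivatives of order at most $k$ vanish at infinity. The operator $e^{-t\nu\Lambda^\beta}$ is convolution with a probability measure. Hence $E(t)=e^{t(\varepsilon\Delta-\nu\Lambda^\beta)}$ is a contraction on each $L^p$, and $\|\nabla E(t)f\|_p\le Ct^{-1/2}\|f\|_p$. By (6) and the Leibniz rule,
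$$
\|Uf\cdot\nabla g\|_{X^{k-1}}\le C\sum_{j=1}^k\|f\|_{X^j}\|g\|_{X^{k+1-j}}\qquad(k\ge1).
$$
The contraction principle therefore gives a unique local solution of
$$
\theta(t)=E(t)\theta(0)-\int_0^tE(t-s)(u\cdot\nabla\theta)(s)\,ds
$$
in each $X^k$, $k\ge1$. This solution continues as long as its $X^k$ norm stays bounded.

For $k\ge2$ we have $\|u\cdot\nabla\theta\|_{X^{k-1}}\le C\|\theta\|_{X^{k-1}}\|\theta\|_{X^k}$. By induction and Gronwall's inequality with kernel $1+t^{-1/2}$, the lifespan $T_{\max}$ is the same for all $k$. The equation then gives $\theta\in C^\infty([0,T_{\max});H^k)$ for all $k$.

Let $F$ be convex, with $F(0)=F'(0)=0$ and $F'$ Lipschitz. Multiply (2) by $F'(\theta)$ and integrate. The transport term vanishes because $\nabla\cdot u=0$. Also $\int F'(\theta)\Delta\theta\le0$, and $\int F'(\theta)\Lambda^\beta\theta\ge0$ by symmetrizing the integral formula for $\Lambda^\beta$. So $\int F(\theta)$ is nonincreasing. The choices $F(s)=\sqrt{s^2+\eta^2}-\eta$ with $\eta\downarrow0$, $F(s)=s^2$, and $F(s)=(|s|-\|\theta(0)\|_\infty)_+^2$ give
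$$
\|\theta(t)\|_p\le\|J_\varepsilon\theta_0\|_p\le\|\theta_0\|_p\qquad(p=1,2,\infty). \tag{7}
$$

For $T<T_{\max}$ put $G=1+\sup_{[0,T]}\|\nabla\theta\|_\infty$. By (6) and (7), $\|u\|_\infty\le CG^\alpha$ on $[0,T]$. For any $\tau>0$, Duhamel's formula started at time $\max\{0,t-\tau\}$ gives
$$
G\le C\big(1+\tau^{-1/2}+\tau^{1/2}G^{1+\alpha}\big).
$$
Taking $\tau=G^{-1-\alpha}$ yields $G\le CG^{(1+\alpha)/2}$, so $G$ is bounded independently of $T$. Thus $\|u\cdot\nabla\theta\|_{X^0}\le C\|\theta\|_{X^1}$, and Gronwall's inequality gives $T_{\max}=\infty$.

### 3.2. The limit

**Lemma 4.** *For each $\phi\in C_c^\infty(\mathbb R^2)$ there is a compact operator $B_\phi$ on $L^2$ such that*
$$
\int f\,Uf\cdot\nabla\phi=\langle f,B_\phi f\rangle\qquad\text{for all }f\in H^\infty.
$$

*Proof.* Write $U=US_1+\sum_{N>1}U_N$. Each summand is convolution with an odd kernel $K\in L^2$, and
$$
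\int f\,(K*f)\cdot\nabla\phi=\iint\tfrac12K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)f(x)f(y)\,dx\,dy.
$$
The kernel on the right belongs to $L^2(\mathbb R^4)$, so it defines a Hilbert–Schmidt operator. For $K=K_N$, Young's inequality and (4) bound its operator norm by
$$
\|\nabla^2\phi\|_\infty\int|z|\,|K_N(z)|\,dz\le C_{\phi,m}\,N^{\alpha+\beta-2}.
$$
Since $\alpha+\beta<2$, this series of compact operators converges in operator norm. ∎

Thus $\langle f,B_\phi f\rangle$ is the unique continuous extension of the nonlinear term to $L^2$. It therefore agrees with the commutator formulation used in [LX]. By mollification, it equals the ordinary integral whenever $Uf\in L^2_{\rm loc}$.

A *weak solution* of (1) is a bounded, weakly continuous map $\theta:[0,\infty)\to L^2$ such that
$$
\langle\theta(t),\phi\rangle=\langle\theta_0,\phi\rangle+\int_0^t\big(\langle\theta,B_\phi\theta\rangle-\nu\langle\theta,\Lambda^\beta\phi\rangle\big)\,ds \tag{8}
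$$
for all $t\ge0$ and $\phi\in C_c^\infty(\mathbb R^2)$.

The function $\theta^\varepsilon$ satisfies (8) with datum $J_\varepsilon\theta_0$ and the extra integrand $\varepsilon\langle\theta^\varepsilon,\Delta\phi\rangle$. By (7), the functions $t\mapsto\langle\theta^\varepsilon(t),\phi\rangle$ are bounded and Lipschitz, uniformly in $\varepsilon$. Apply Arzelà–Ascoli and a diagonal argument to a countable set of $\phi$ that is dense in $L^2$. This gives a subsequence with $\theta^\varepsilon(t)\rightharpoonup\theta(t)$ for every $t$, where $\theta$ is weakly continuous.

Since $B_\phi$ is compact, $\langle\theta^\varepsilon,B_\phi\theta^\varepsilon\rangle\to\langle\theta,B_\phi\theta\rangle$ at every time. Dominated convergence gives (8). The bounds (7) pass to the limit by testing against bounded, compactly supported functions. This proves Theorem 1(a). ∎

## 4. Regularity: proof of Theorem 1(b)

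Let $\nu=1$ and write $\theta=\theta^\varepsilon$. All estimates below are uniform in $\varepsilon$. Since $\theta\in C([0,\infty);H^k)$ for every $k$, each spatial derivative of $\theta$ vanishes at infinity, locally uniformly in time.

We use the following comparison twice.

**Lemma 5.** *Let $k\ge0$ and $G(t)=\max_{|\gamma|=k}\|\partial^\gamma\theta(t)\|_\infty$. Let $a,c>0$ and $G_0,t_1\ge0$. Suppose that*
$$
\partial_tg(x,t)\le-cG(t)^{1+a}
$$
*whenever $t>t_1$, $g=\pm\partial^\gamma\theta$ with $|\gamma|=k$, and $g(x,t)=G(t)>G_0$. Then*
$$
G(t)\le G_0+\big(ca(t-t_1)/2\big)^{-1/a}\qquad(t>t_1).
$$

*Proof.* Call the right side $B(t)$. It tends to $\infty$ as $t\downarrow t_1$, and $B'>-cB^{1+a}$. At a first time with $G=B$, choose $g$ and $x$ attaining $G$. Then $\partial_tg(x,t)\ge B'(t)$, contrary to the hypothesis. ∎

In Steps 1 and 2, the constants $c,C,C_0$ depend only on $\beta,\sigma,b$.

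### Step 1. Boundedness

Suppose that $g=\pm\theta$ attains the value $G=\|\theta(t)\|_\infty>0$ at $x$. By Cauchy–Schwarz and (7), $\|S_Lg\|_\infty\le CL\|\theta_0\|_2$. This is at most $G/2$ for $L=cG/\|\theta_0\|_2$. Since $\nabla g(x)=0$ and $\Delta g(x)\le0$, Lemma 3 gives
$$
\partial_tg(x)\le-\Lambda^\beta g(x)\le-c\,G^{1+\beta}\|\theta_0\|_2^{-\beta}.
$$
By Lemma 5 with $G_0=t_1=0$,
$$
\|\theta(t)\|_\infty\le M:=C_0\,t_0^{-1/\beta}\|\theta_0\|_2\qquad(t\ge t_0). \tag{9}
$$

### Step 2. Hölder continuity

Let $\kappa=\kappa(\beta,\sigma,b)>0$ be a small constant, fixed at the end of this step. Set
$$
C_*=\frac2\kappa\max\{C_0,1/\beta\},\qquad T=\frac{R^\beta}{\beta\kappa}.
$$

**The profile.** For $\delta>0$ define
$$
\mu(s)=\bar m(1/s)+\delta s^{-\sigma},\qquad\Phi(r)=\kappa\int_0^r\frac{ds}{s\,\mu(s)}.
$$
By (3) and monotone convergence, we can fix $\delta$, independently of $\varepsilon$, so that $\Phi(R)>2M$. The function $\mu$ is nonincreasing, while $s^\sigma\mu(s)$ is nondecreasing and at least $\delta$. Hence
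$$
\frac{\kappa}{\sigma\mu(r)}\le\Phi(r)\le\frac{\kappa\,r^\sigma}{\sigma\delta}. \tag{10}
$$

Every translate $\omega(s)=\Phi(s+\rho)$, $\rho>0$, satisfies
$$
(s+\rho)\,\omega'(s)\le\sigma\,\omega(s),\qquad\quad s\,\mu(s)\,\omega'(s)\le\kappa. \tag{11}
$$
The first inequality is the lower bound in (10), and it shows that $\omega(s)/s^\sigma$ is nonincreasing. The second holds because $s\mu(s)$ is nondecreasing. Also $\mu(r)\omega(r)\ge\kappa$ by (10), so for $s\ge r>0$
$$
\mu(s)\omega(s)\le\mu(r)\omega(r)+\int_r^s\mu\,\omega'\le\mu(r)\omega(r)\Big(1+\log\frac sr\Big). \tag{12}
$$

**The claim.** Fix any $t_1\ge t_0$. On $[t_1,t_1+T)$ put
$$
\rho(t)=\big(R^\beta-\beta\kappa(t-t_1)\big)^{1/\beta},\qquad\text{so that}\quad\rho'=-\kappa\rho^{1-\beta}.
$$
We claim that on this interval
$$
\theta(x,t)-\theta(y,t)<\Phi\big(|x-y|+\rho(t)\big)\qquad\text{for all }x,y. \tag{13}
$$

Since $\Phi(R)>2M$, inequality (13) holds at $t=t_1$ and whenever $|x-y|\ge R$. On a compact subinterval of $[t_1,t_1+T)$, the right side has a positive lower bound and $\theta$ vanishes uniformly at infinity. So the set where (13) fails on such a subinterval is compact.

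If the claim is false, there is therefore a first time $t>t_1$ at which equality holds for some $x\ne y$. At that time $\omega=\Phi(\cdot+\rho(t))$ bounds all increments of $\theta$. Put
$$
h=x-y,\qquad r=|h|,\qquad g(z)=\theta(z)-\theta(z-h),\qquad D=\Lambda^\beta g(x).
$$
Then $g$ attains its maximum $\omega(r)$ at $x$, and
$$
\nabla\theta(x)=\nabla\theta(y)=\omega'(r)\frac hr,\qquad\Delta g(x)\le0,\qquad\partial_tg(x)\ge\rho'\omega'(r).
$$
Subtracting the equations at $x$ and $y$ gives
$$
D\le\omega'(r)\,|Ug(x)|+\kappa\rho^{1-\beta}\omega'(r). \tag{14}
$$
We show that $D>0$ and that both terms on the right are at most $C\kappa D$.

**The dissipation.** For $L\le1/r$, (5) gives
$$
|S_Lg(x)|\le r\|\nabla S_L\theta\|_\infty\le CrL\,\omega(1/L)\le C(rL)^{1-\sigma}\omega(r).
$$
This is at most $\omega(r)/2$ for $L=c/r$. By Lemma 3,
$$
D\ge c\,r^{-\beta}\omega(r)>0. \tag{15}
$$

**The velocity.** For $N\le1/r$, (5) and (12) give
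$$
|U_Ng(x)|\le r\|\nabla U_N\theta\|_\infty\le CrN^\beta\mu(1/N)\,\omega(1/N)\le CrN^\beta\mu(r)\omega(r)\Big(1+\log\frac1{Nr}\Big).
$$
Sum these bounds over $N\le1/r$, and use Lemma 3 for $N>1/r$. With (15), we obtain
$$
|Ug(x)|\le Cr\mu(r)\big(r^{-\beta}\omega(r)+D\big)\le Cr\mu(r)\,D. \tag{16}
$$

**The contradiction.** By (11), (15) and (16),
$$
\omega'(r)|Ug(x)|\le C\kappa D,\qquad\quad\kappa\rho^{1-\beta}\omega'(r)\le\kappa(r+\rho)^{-\beta}\omega(r)\le C\kappa D.
$$
Here $C$ depends only on $\beta,\sigma,b$, and in particular not on $\kappa,\delta,R$. Taking $\kappa=1/(4C)$ contradicts (14). This proves (13).

Let $t\uparrow t_1+T$ in (13). Since $t_1\ge t_0$ was arbitrary, (10) gives
$$
|\theta(x,t)-\theta(y,t)|\le\frac{\kappa}{\sigma\delta}\,|x-y|^\sigma\qquad(t\ge t_0+T). \tag{17}
$$

### Step 3. All derivatives

From now on, constants may depend on everything except $\varepsilon$ and $t$. Fix $q$ with $\alpha<q<\min\{\sigma,\alpha+\beta\}$. By (9) and (17), for $t\ge t_0+T$ we have $|\theta(x)-\theta(y)|\le C|x-y|^q$.

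Fix $k\ge1$ and define $L$ by
$$
G=\max_{|\gamma|=k}\|\partial^\gamma\theta(t)\|_\infty=L^{k-q}.
$$
Suppose that $L\ge1$ and that $g=\pm\partial^\gamma\theta$, $|\gamma|=k$, attains the value $G$ at $x$. Put $D=\Lambda^\beta g(x)$. By (5), $\|S_Ng\|_\infty\le CN^{k-q}$, which is at most $G/2$ for $N=cL$. Lemma 3 gives
$$
D\ge cL^{k-q+\beta}. \tag{18}
$$

We also have the interpolation bounds
$$
\|\nabla^j\theta\|_\infty\le\|\nabla^jS_L\theta\|_\infty+\|(1-S_L)\nabla^j\theta\|_\infty\le CL^{j-q}\qquad(1\le j\le k). \tag{19}
$$
The first term is bounded by (5). The second is at most $CL^{j-k}G$ by Taylor's formula, since $\varphi_1$ is a Schwartz function whose moments of positive order vanish.

To estimate $\nabla^ju$ for $1\le j\le k$, apply (5) in three ways: with $\theta$ bounded, with $\theta$ Hölder continuous, and with $\nabla^j\theta$ Lipschitz as in (19). This gives
$$
\|\nabla^jU_N\theta\|_\infty\le C\begin{cases}N^\beta,&N\le1,\\ N^{j-1+\alpha+\beta-q},&1<N\le L,\\ N^{\alpha+\beta-2}L^{j+1-q},&N>L\text{ and }j<k.\end{cases}
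$$
These are geometric sums, since $q<\alpha+\beta<2$. For the top derivative $\partial^\gamma u=\pm Ug$, use Lemma 3 when $N>L$. We find
$$
\|\nabla^ju\|_\infty\le CL^{j-1+\alpha+\beta-q}\quad(1\le j<k),\qquad|\partial^\gamma u(x)|\le CL^{k-1+\alpha+\beta-q}+CL^{\alpha-1}D.
$$

Apply $\pm\partial^\gamma$ to the equation and evaluate at $x$, where $\nabla g=0$ and $\Delta g\le0$. The Leibniz rule, (19) and (18) give
$$
\begin{aligned}
\partial_tg(x)&\le-D+|\partial^\gamma u(x)|\,\|\nabla\theta\|_\infty+C\sum_{j=1}^{k-1}\|\nabla^ju\|_\infty\|\nabla^{k+1-j}\theta\|_\infty\\
&\le-D+CL^{\alpha-q}\big(D+L^{k-q+\beta}\big)\le-\big(1-CL^{\alpha-q}\big)D.
\end{aligned}
$$
Since $q>\alpha$, we obtain $\partial_tg(x)\le-D/2\le-cG^{1+\beta/(k-q)}$ once $G$ exceeds a constant $G_0$. Lemma 5 with $t_1=t_0+T$ now bounds $\|\nabla^k\theta(t)\|_\infty$ for $t\ge t_0+2T$, uniformly in $\varepsilon$ and $t$. This holds for every $k$.

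For the time derivatives, differentiate
$$
\partial_t\theta=-\nabla\cdot(\theta\,U\theta)-\Lambda^\beta\theta+\varepsilon\Delta\theta.
$$
By induction on $n$, the function $\partial_t^n\theta$ is uniformly bounded for $t\ge t_0+2T$, both in $H^{-2n}$ and in every $W^{k,\infty}$. Indeed, if this holds up to order $n$, then (6) bounds $U\partial_t^j\theta$ in every $W^{k,\infty}$ for $j\le n$. Multiplication by these functions is bounded on $H^{-2n}$, and $\Lambda^\beta$ maps $W^{k+2,\infty}$ to $W^{k,\infty}$. The bounds of order $n+1$ follow.

Thus every space-time derivative of $\theta^\varepsilon$ is bounded on $[t_0+2T,\infty)\times\mathbb R^2$, uniformly in $\varepsilon$. By Arzelà–Ascoli, every limit from part (a) is smooth there and obeys the same bounds. Since $2T\le C_*R^\beta$, this proves Theorem 1(b). ∎
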